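\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\CC}{\mathfrak C}
\newcommand{\DD}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\frac{1}{\mu(#1)}\int_{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Exceptional Sets: A Short Proof of Sharpness]{Exceptional Sets for Quasiconformal Mappings: A Short Proof of Sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an Ahlfors regular space with a $p$-Poincar\'e inequality, the metric definition of quasiconformality tolerates an exceptional set of codimension $p$. Esmayli, Koskela and Nguyen showed that a $(p+\eps)$-Poincar\'e inequality is not enough, by finding the exact range of Poincar\'e inequalities on a family of planar sets.

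We give a short, elementary proof of both their counterexample and the exact range. It uses one family of paths, given by a single formula, and integration over horizontal slices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For a homeomorphism between domains in $\R^n$, $n\ge2$, a bound on the linear dilatation forces Sobolev regularity and absolute continuity on almost every curve. Heinonen and Koskela \cite{HK98} carried this theory over to Ahlfors regular metric spaces with a Poincar\'e inequality. The exponent in that inequality limits the size of the set on which the dilatation may be left uncontrolled, and this limit is the subject of the present note.

\subsection{Removable sets for the metric definition}
Given a homeomorphism $f\colon X\to Y$ of metric spaces, put
\[
L_f(z,r)=\sup_{d(z,z')\le r}d(f(z),f(z')),\qquad
l_f(z,r)=\inf_{d(z,z')\ge r}d(f(z),f(z')).
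\]
Let $H_f(z)$ and $h_f(z)$ be the upper and lower limits of $L_f(z,r)/l_f(z,r)$ as $r\to0$. The metric definition of quasiconformality asks that $H_f$ be bounded. In $\R^n$, Gehring \cite{Geh60} showed that a set of $\sigma$-finite $\mathcal H^{n-1}$-measure may be ignored. Heinonen and Koskela \cite{HK95} replaced $H_f$ by $h_f$, and Kallunki and Koskela \cite{KK00} combined the two improvements. The metric space version goes back to Balogh, Koskela and Rogovin. We quote it only as background.

\begin{theorem}[\cite{BKR07,KW08}]\label{thm:bkr}
Let $1\le p<Q$, and let $f\colon X\to Y$ be a homeomorphism of proper metric measure spaces. Let $E\subset X$ have $\sigma$-finite $\mathcal H^{Q-p}$-measure. Assume that $X$ is locally Ahlfors $Q$-regular, that $Y$ is locally Ahlfors $Q$-regular off $f(E)$, and that $h_f$ is essentially bounded and is finite on $X\setminus E$. Then $f\in N^{1,p}_{loc}(X,Y)$. If $X$ also supports a $p$-Poincar\'e inequality, then $f\in N^{1,Q}_{loc}(X,Y)$.
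\end{theorem}

\subsection{Main results}
Koskela and Wildrick \cite{KW08} showed that the last conclusion can fail without the Poincar\'e inequality. Esmayli, Koskela and Nguyen proved that it can fail even if the exponent of that inequality is raised only slightly.

\begin{theorem}[{\cite[Theorem 1.3]{EKN26}}]\label{thm:main}
Let $1<p<2$ and $\eps>0$. There are compact sets $X,Y\subset\R^2$, carrying Lebesgue measure, a closed set $E\subset X$ and a homeomorphism $f\colon X\to Y$ with the following properties.
\begin{enumerate}
\item $X$ is geodesic and Ahlfors $2$-regular.
\item $Y$ is locally Ahlfors $2$-regular off $f(E)$.
\item $0<\mathcal H^{2-p}(E)<\infty$.
\item $H_f=1$ everywhere on $X\setminus E$.
\item $X$ supports a $(p+\eps)$-Poincar\'e inequality.
\item For each $q\ge p+\eps$ there is a path family of positive $q$-modulus on no member of which $f$ is absolutely continuous, and $f\notin N^{1,q}_{loc}(X,Y)$.
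\end{enumerate}
\end{theorem}

As in \cite{EKN26}, the word ``geodesic'' refers to the length metric that $X$ inherits from the plane. Every other assertion holds both for this metric and for the Euclidean metric on $X$. The metric on $Y$ is Euclidean.

We give a new proof of Theorem~\ref{thm:main}. We also reprove the second main result of \cite{EKN26}, which identifies the Poincar\'e inequalities valid on the spaces $\X(\lambda,\nu)$ of that paper (Theorem~\ref{thm:PI}). Apart from basic real analysis, the only result we quote in the proofs is the classical theorem on the Hausdorff measure of a self-similar set.

\subsection{Comparison to earlier work}
The space $\X$ is that of \cite{EKN26}, which adapts the example in \cite{KW08}, and the map $f$ comes from the same papers. In \cite{EKN26}, pairs of points are joined by pencils of curves in the sense of Semmes \cite{Sem96}. These are assembled from as many as nine path families, some of them built recursively. The resulting pointwise bounds by maximal functions give the Poincar\'e inequality through a theorem of Haj\l asz and Koskela \cite{HaK00}. The critical exponent is excluded by the theorem of Keith and Zhong \cite{KZ08}.

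We need no pencils between points, no maximal functions and neither of these theorems. They are replaced by the covering Lemma~\ref{lem:block} and the slicing argument of Proposition~\ref{prop:blockPI}.

Several ingredients have precedents. Like \cite{EKN26}, we average over paths and remove the resulting density by H\"older's inequality. Paths displaced by a multiple of the distance to a Cantor set occur in the Cantor diamond of Koskela and MacManus \cite{KM98}; see also \cite{KN22}. Bindini and Rajala \cite[Section 2]{BR21} average a Frostman measure at a scale given by such a distance, and the density in \eqref{eq:density} appears there as a gradient bound. The test functions of Section~\ref{sec:nec} are essentially those of \cite{EKN26}, averaged over scales in the usual way to reach the endpoint.

\subsection*{Notation}
The length of an interval $I$ is $|I|$, and $\mu$ is planar Lebesgue measure, restricted to the space at hand. The mean of $u$ over $B$ is $u_B$. Constants implicit in $\lesssim$ and $\approx$ depend only on the parameters $\lambda,\nu$ and the exponent $q$.

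\section{Preliminaries}
\subsection{Ahlfors regularity}
A space $X$ is \emph{Ahlfors $2$-regular} if $\mu(B(z,r))$ is comparable to $r^2$, uniformly in $z\in X$ and $0<r\le\diam X$. It is \emph{locally Ahlfors $2$-regular off $F$} if this holds, with one constant, for all $z\notin F$ and $0<r<r_z$, where $r_z>0$ may depend on $z$.

\subsection{Absolute continuity and upper gradients}
A map $u$ is \emph{absolutely continuous on} a rectifiable path $\gamma$ if its composition with the arc-length parametrization of $\gamma$ is absolutely continuous. A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $d(u(z),u(z'))\le\int_\gamma g\,ds$ for every rectifiable $\gamma$ with endpoints $z,z'$. In that case $u$ is absolutely continuous on every $\gamma$ with $\int_\gamma g\,ds<\infty$, by the absolute continuity of the integral.

For compact $X$, a continuous map lies in $N^{1,q}_{loc}(X,Y)$ when it has an upper gradient in $L^q(X)$. The \emph{$q$-modulus} of a family of rectifiable paths is the infimum of $\int_X g^q\,d\mu$ over Borel functions $g\ge0$ with $\int_\gamma g\,ds\ge1$ for all its members.

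\subsection{Poincar\'e inequality}
The space supports a \emph{$q$-Poincar\'e inequality} if there are constants $C,\kappa\ge1$ such that
\begin{equation}\label{eq:PI}
\avg{B}|u-u_B|\,d\mu\le C\,(\diam B)\Bigl(\avg{\kappa B}g^q\,d\mu\Bigr)^{1/q}
\end{equation}
whenever $B$ is a ball, $u$ is bounded and continuous on the dilated ball $\kappa B$, and $g$ is an upper gradient of $u$ there.

\subsection{Outline of the proof}
Every ball of $\X$ lies in a \emph{block} of comparable size. Up to scaling, a block is a square, or a copy of $\X$ with at most two rectangles attached. So it suffices to prove one inequality at unit scale.

Most horizontal slices of a block are disconnected, and we link their components to a connected slice by a random path that runs from bottom to top. The path passes through a given component with probability at least half the length of that component. We can therefore sum over the components with no loss, and the Poincar\'e inequality reduces to a bound on the expected integral of $g$ along the path.

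\section{The Space $(\X,d,\mu)$}
\subsection{The Cantor sets}
For $0<\lambda<1/2$, let $\CC(\lambda)\subset[0,1]$ be the Cantor set obtained by repeatedly replacing each interval by its two end subintervals of relative length $\lambda$. Fix such a $\lambda$ and an integer $\nu\ge1$, and put
\[
\Lambda=\lambda^\nu,\qquad \tau=\frac1{1-2\Lambda},\qquad \delta=\frac12-\lambda,\qquad
\CC=\CC(\lambda),\qquad \DD=\tau\,\CC(\Lambda).
\]
The dimensions of $\CC$ and $\DD$ are $\alpha=\log2/\log(1/\lambda)$ and $\beta=\alpha/\nu$. Both lie in $(0,1)$, and $\Lambda^\alpha=2^{-\nu}$, $\Lambda^\beta=1/2$. The critical exponent will be
\begin{equation}\label{eq:p0}
p_0=1+\frac{1-\alpha}{1-\beta}=\frac{2-\alpha-\beta}{1-\beta}
=\frac{1+\nu+2\nu\log_2\lambda}{1+\nu\log_2\lambda}.
\end{equation}

For $k\ge0$, let $\mathcal I_k$ consist of the $2^{k\nu}$ intervals of length $\Lambda^k$ left after $k\nu$ steps in the construction of $\CC$. Let $\mathcal K_k$ consist of the $2^k$ intervals of length $\tau\Lambda^k$ left after $k$ steps in the construction of $\DD$. The next step removes an open interval of length $\Lambda^k$ from each $K\in\mathcal K_k$. We call its closure a \emph{gap of generation $k$}. Two facts are immediate.
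\begin{itemize}
\item[(S1)] Distinct intervals of $\mathcal I_k$ are at least $2\delta\Lambda^k$ apart.
\item[(S2)] The intervals of $\mathcal K_k$ and the gaps of generation less than $k$ tile $[0,\tau]$ alternately, and all have length at least $\Lambda^k$.
\end{itemize}

Let $\sigma$ be the probability measure on $\CC$ with $\sigma(I)=2^{-k\nu}=|I|^\alpha$ for $I\in\mathcal I_k$. An interval $A$ with $\Lambda^{k+1}<|A|\le\Lambda^k$ meets at most two members of $\mathcal I_k$. Hence
\begin{equation}\label{eq:frostman}
\sigma(A)\lesssim|A|^\alpha\qquad\text{for every interval $A$ with }0<|A|\le1.
\end{equation}

\subsection{The set $\X$ and its blocks}
A \emph{square of generation $k$} is a set $I\times J$, where $I\in\mathcal I_k$ and $J$ is a gap of generation $k$. These squares are pairwise disjoint. The only one of generation $0$ is the unit square $Q_0=[0,1]\times J_0$. Let $E=\CC\times\DD$, and let $\X=\X(\lambda,\nu)$ be the union of $E$ and the squares of all generations.

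For $I\in\mathcal I_k$ and $K\in\mathcal K_k$, consider the homothety taking $[0,1]\times[0,\tau]$ onto $I\times K$. It maps $\X$ onto the union of $E\cap(I\times K)$ and the squares contained in $I\times K$. We call this image a \emph{$k$-cell}. For each $k$,
\begin{equation}\label{eq:decomp}
\X=\bigcup\{k\text{-cells}\}\ \cup\ \bigcup\{\text{squares of generation}<k\}.
\end{equation}
If we replace each cell in \eqref{eq:decomp} by its rectangle $I\times K$, we obtain compact sets whose intersection over $k$ is $\X$. So $\X$ is compact. Since every cell contains a square, $\X$ is the closure of the union of the squares, which is its definition in \cite{EKN26}.

\begin{definition}
A \emph{unit block} is either $Q_0$, or the union of $\X$ with none, one or both of the rectangles
\[
A^-\times[-\delta,0],\qquad A^+\times[\tau,\tau+\delta],
\]
where $A^\pm$ are closed intervals with $[0,1]\subset A^\pm\subset[-\delta,1+\delta]$. A \emph{block of size $\ell$} is the image of a unit block under a map $z\mapsto z_0+\ell z$.
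\end{definition}

Write $w(y)=\dist(y,\DD)$. For a unit block $\Omega$, let $T\subset[-\delta,\tau+\delta]$ be its projection to the $y$-axis, which is an interval, and let $\Omega_y=\{x:(x,y)\in\Omega\}$. Each slice $\Omega_y$, $y\in T$, is one of the sets $\CC$, $\bigcup\mathcal I_k$, $A^\pm$. This gives two properties.
\begin{itemize}
\item[(B1)] $\Omega$ contains $Q_0$ and $\CC\times T$, and every component of every slice meets $\CC$.
\item[(B2)] The slice $\Omega_y$ does not change as $y$ ranges over a component of $T\setminus\DD$. For such $y$, the components of $\Omega_y$ are finitely many closed intervals $I$, and
\[
2w(y)\le|I|\le2\sigma(I).
\]
\end{itemize}
Indeed, in a gap of generation $k$ we have $2w(y)\le\Lambda^k=|I|\le|I|^\alpha=\sigma(I)$. In an attached rectangle we have $2w(y)\le1\le|I|\le2=2\sigma(I)$.

\begin{lemma}\label{lem:block}
Let $r>0$, and let $Z\subset\X$ be a nonempty set of Euclidean diameter at most $r$. There is a block $\Omega$ of size $\ell$ with
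\[
Z\subset\Omega\subset\X,\qquad \min\{r,1\}\le\ell\le r/(\delta\Lambda).
\]
\end{lemma}

\begin{proof}
If $r>\delta\Lambda$, take $\Omega=\X$. Otherwise choose $k\ge1$ with $\delta\Lambda^{k+1}<r\le\delta\Lambda^k$, and put $\ell=\Lambda^k$. Call a square \emph{large} if its generation is less than $k$.

By (S1) and (S2), distinct large squares are at least $2\delta\ell>r$ apart. So if $Z$ meets no $k$-cell, then by \eqref{eq:decomp} it lies in one large square. It then lies in an axis-parallel subsquare of side $\ell$, which is a block of size $\ell$.

Suppose instead that $Z$ meets the $k$-cell in $I\times K$. Extend $I$ and $K$ by $\delta\ell$ at both ends to get $I^*$ and $K^*$. Then $Z\subset\Omega:=\X\cap(I^*\times K^*)$. By (S1) and (S2), the rectangle $I^*\times K^*$ meets no other $k$-cell, and it meets a large square $I'\times J$ only if $J$ is adjacent to $K$ and $I'\supset I$. There is at most one such square above $I\times K$ and at most one below. Each contributes to $\Omega$ the rectangle $(I'\cap I^*)\times(J\cap K^*)$, of height $\delta\ell$. Thus $\Omega$ is a block of size $\ell$.
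\end{proof}

\subsection{Metric and measure properties}
Let $d(z,z')$ be the infimum of the Euclidean lengths of the paths in $\X$ from $z$ to $z'$.

\begin{proposition}\label{prop:metric}
The metric $d$ is geodesic and is bi-Lipschitz equivalent to the Euclidean metric. In both metrics, $\X$ is Ahlfors $2$-regular.
\end{proposition}

\begin{proof}
By (B1), any point of a unit block is joined to $Q_0$ within the block by a horizontal segment followed by a vertical one. Hence, with $M=2\tau+8$, any two points of a block of size $\ell$ are joined within it by a path of length at most $M\ell$. Lemma~\ref{lem:block} with $Z=\{z,z'\}$ now gives $|z-z'|\le d(z,z')\lesssim|z-z'|$. So $(\X,d)$ is a compact length space, and it is geodesic by the Arzel\`a--Ascoli theorem.

Let $z\in\X$ and $0<R\le\diam\X$, so that $R\le M$. Apply Lemma~\ref{lem:block} with $Z=\{z\}$ and $r=\delta\Lambda R/(2M)$. The resulting block has size $\ell\in[r,R/(2M)]$. It therefore lies in $B(z,R)$, in either metric, and it contains a square of side $\ell$. Thus $R^2\lesssim\mu(B(z,R))\le\pi R^2$.
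\end{proof}

A path has the same length in both metrics. Consequently upper gradients, modulus and absolute continuity on paths do not depend on which of the two we use.

\section{A Path Family in a Block}
Fix a unit block $\Omega$. For $c\in\CC$ and $y\in T\setminus\DD$, let $I(c,y)$ be the component of $\Omega_y$ that contains $c$. Put $e(c,y)=1$ if $c$ lies to the left of the midpoint of $I(c,y)$, and $e(c,y)=-1$ otherwise. For $y\in\DD$ put $e(c,y)=0$. Our paths are
\begin{equation}\label{eq:paths}
\gamma_{c,t}(y)=\bigl(c+t\,e(c,y)\,w(y),\ y\bigr),\qquad y\in T,
\end{equation}
where $c\in\CC$ and $t\in[0,1]$. We identify this family with $\Gamma=\CC\times[0,1]$, and write $d\gamma$ for the probability measure $d\sigma(c)\,dt$.

\begin{lemma}\label{lem:paths}
Each $\gamma_{c,t}$ is a $\sqrt2$-Lipschitz path in $\Omega$. For $y\in T\setminus\DD$, the point $\gamma_{c,t}(y)$ lies in $I(c,y)\times\{y\}$.
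\end{lemma}

\begin{proof}
For $y\notin\DD$, formula \eqref{eq:paths} moves $c$ toward the farther endpoint of $I(c,y)$ by at most $w(y)\le|I(c,y)|/2$. So the point stays in that interval. For $y\in\DD$ we have $\gamma_{c,t}(y)=(c,y)\in\Omega$.

It remains to see that $y\mapsto e(c,y)w(y)$ is $1$-Lipschitz. If $[y,y']$ misses $\DD$, then $e(c,y)=e(c,y')$ by (B2), and $w$ is $1$-Lipschitz. If $[y,y']$ meets $\DD$, then $w(y)+w(y')\le|y-y'|$.
\end{proof}

\section{Integration Along the Path Family}
For a Borel function $g\colon\Omega\to[0,\infty]$ and $\gamma\in\Gamma$, set
\[
F_g(\gamma)=\sqrt2\int_T g(\gamma(y))\,dy\ \ge\ \int_\gamma g\,ds.
\]
The map $(c,t,y)\mapsto\gamma_{c,t}(y)$ is Borel, so $F_g$ is measurable.

\begin{proposition}\label{prop:int}
Let $q>p_0$. For every unit block $\Omega$ and every such $g$,
\[
\int_\Gamma F_g(\gamma)\,d\gamma\lesssim\|g\|_{L^q(\Omega)}.
\]
\end{proposition}

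\begin{proof}
Extend $g$ by zero. Fix $y\in T\setminus\DD$, and write $w=w(y)\in(0,1/2]$. By Fubini's theorem and \eqref{eq:frostman},
\begin{equation}\label{eq:density}
\begin{split}
\int_\Gamma g(\gamma(y))^q\,d\gamma
&\le\int_\CC\frac1w\int_{c-w}^{c+w}g(x,y)^q\,dx\,d\sigma(c)\\
&=\int_\R\frac{\sigma([x-w,x+w])}{w}\,g(x,y)^q\,dx
\lesssim w^{\alpha-1}\int_\R g(x,y)^q\,dx.
\end{split}
\end{equation}
Put $\theta=(1-\alpha)/(q-1)$. Since $\DD$ has length zero, H\"older's inequality, first on $\Gamma$ and then on $T$, gives
\begin{align*}
\int_\Gamma F_g\,d\gamma
&\lesssim\int_T w(y)^{(\alpha-1)/q}\Bigl(\int_\R g(x,y)^q\,dx\Bigr)^{1/q}dy\\
&\le\Bigl(\int_T w(y)^{-\theta}\,dy\Bigr)^{1-1/q}\|g\|_{L^q(\Omega)}.
\end{align*}
By \eqref{eq:p0}, the condition $q>p_0$ says exactly that $\theta<1-\beta$. There are $2^k=\Lambda^{-k\beta}$ gaps of generation $k$, and the integral of $w^{-\theta}$ over each is $2^\theta\Lambda^{k(1-\theta)}/(1-\theta)$. Adding the bounded contribution of $T\setminus[0,\tau]$, we get
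\[
\int_T w^{-\theta}\,dy\lesssim1+\sum_{k\ge0}\Lambda^{k(1-\beta-\theta)}<\infty.\qedhere
\]
\end{proof}

\section{The Poincar\'e Inequality on $\X$}
\begin{theorem}[{\cite[Theorem 6.1]{EKN26}}]\label{thm:PI}
Let $1\le q<\infty$. In either metric, $\X(\lambda,\nu)$ supports a $q$-Poincar\'e inequality if and only if $q>p_0$, where $p_0$ is given by \eqref{eq:p0}.
\end{theorem}

\subsection{Sufficiency of $q>p_0$}
\begin{proposition}\label{prop:blockPI}
Let $q>p_0$, let $\Omega$ be a block of size $\ell$, and let $g$ be an upper gradient of a continuous function $u\colon\Omega\to\R$. There is $m\in\R$ such that
\[
\int_\Omega|u-m|\,d\mu\lesssim\ell^{3-2/q}\,\|g\|_{L^q(\Omega)}.
\]
\end{proposition}

\begin{proof}
By scaling we may assume that $\Omega$ is a unit block. Put $G(y)=\int_{\Omega_y}g(x,y)\,dx$. Since $|J_0|=1$, there is $y_0\in J_0$ with $G(y_0)\le\int_\Omega g\,d\mu$. Note that $\Omega_{y_0}=[0,1]$, and set $m=u(0,y_0)$.

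Fix $y\in T\setminus\DD$ and a component $I$ of $\Omega_y$. Let $\Gamma_I=\{\gamma_{c,t}:c\in I\cap\CC,\ 0\le t\le1\}$. Given $x\in I$ and $\gamma\in\Gamma_I$, go horizontally from $(x,y)$ to $\gamma(y)$, follow $\gamma$ to the height $y_0$, and go horizontally to $(0,y_0)$. By Lemma~\ref{lem:paths} this path stays in $\Omega$. Hence
\[
|u(x,y)-m|\le G(y)+F_g(\gamma)+G(y_0).
\]
Integrate over $x\in I$ and average over $\gamma\in\Gamma_I$. By (B2), the measure of $\Gamma_I$ is $\sigma(I)\ge|I|/2$, so
\[
\int_I|u(x,y)-m|\,dx\le2\int_{\Gamma_I}\bigl(G(y)+F_g(\gamma)+G(y_0)\bigr)\,d\gamma.
\]
As $I$ runs over the components of $\Omega_y$, the sets $\Gamma_I$ partition $\Gamma$. Summing over $I$ and then integrating over $y\in T$ gives
\[
\int_\Omega|u-m|\,d\mu\lesssim\int_\Omega g\,d\mu+\int_\Gamma F_g\,d\gamma.
\]
Both terms are $\lesssim\|g\|_{L^q(\Omega)}$, by H\"older's inequality and Proposition~\ref{prop:int}.
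\end{proof}

Now let $B$ be a ball of $\X$ in either metric, and put $r=\diam B\le M$. Lemma~\ref{lem:block} gives a block $\Omega$ of size $\ell\approx r$ with $B\subset\Omega\subset\X$. Since $\diam\Omega\le M\ell\le Mr/(\delta\Lambda)$, we have $\Omega\subset\kappa B$ for $\kappa=3M/(\delta\Lambda)$. By Proposition~\ref{prop:metric}, $\mu(B)\approx\mu(\kappa B)\approx r^2$. So for $u$ and $g$ as in \eqref{eq:PI}, Proposition~\ref{prop:blockPI} yields
\[
\avg{B}|u-u_B|\,d\mu\le\frac2{\mu(B)}\int_\Omega|u-m|\,d\mu
\lesssim r\Bigl(\avg{\kappa B}g^q\,d\mu\Bigr)^{1/q}.
\]
This is the $q$-Poincar\'e inequality.

\subsection{Necessity of $q>p_0$}\label{sec:nec}
Let $\phi\colon[0,\tau]\to[0,1]$ be the Cantor function of $\DD$. It is continuous and nondecreasing, is constant on each gap, and increases by $2^{-k}$ across each $K\in\mathcal K_k$. Let $\rho_k$ equal $(2\Lambda)^{-k}$ on the gaps of generation $k$ and $0$ elsewhere, and put $\psi_k(y)=\int_0^y\rho_k$. Then $\psi_k$ also increases by $2^{-k}$ across each $K\in\mathcal K_k$ and is constant between these intervals. So $|\psi_k-\phi|\le2^{-k}$. On $\X$ define
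\[
u_n(x,y)=\frac1n\sum_{k=1}^n\psi_k(y),\qquad g_n(x,y)=\frac1n\sum_{k=1}^n\rho_k(y).
\]
The function $u_n$ is piecewise linear in $y$, and $g_n$ is an upper gradient of it. Moreover, $u_n(x,y)\to\phi(y)$ uniformly.

The squares of generation $k$ have total area
\[
2^{k(\nu+1)}\Lambda^{2k}=\Lambda^{k(2-\alpha-\beta)}=\Lambda^{k(1-\beta)p_0}=(2\Lambda)^{kp_0}.
\]
Therefore $\int_\X g_n^{p_0}\,d\mu=n^{1-p_0}\to0$, and so $g_n\to0$ in $L^q(\X)$ for every $q\le p_0$. If \eqref{eq:PI} held for such a $q$, then applying it to a ball equal to $\X$ would show that $(x,y)\mapsto\phi(y)$ is constant almost everywhere on $\X$. But this function equals $1/2$ on $Q_0$ and $1/4$ on a square of generation $1$. This proves Theorem~\ref{thm:PI}.\qed

\section{A Quasiconformal Map on $\X$}
Define
\[
f(x,y)=(x+\phi(y),\,y),\qquad Y=f(\X).
\]
The map $f$ is continuous and injective on the compact set $\X$. Hence $Y$ is compact and $f\colon\X\to Y$ is a homeomorphism.

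\begin{proposition}\label{prop:map}
We have $H_f=1$ on $\X\setminus E$, and $Y$ is locally Ahlfors $2$-regular off $f(E)$. For every $q>p_0$, the family $\Gamma$ of the unit block $\X$ has positive $q$-modulus, $f$ is absolutely continuous on none of its members, and $f\notin N^{1,q}_{loc}(\X,Y)$.
\end{proposition}

\begin{proof}
Let $z\in\X\setminus E$. For some $k$, the point $z$ lies in no $k$-cell. By \eqref{eq:decomp} we can write $\X=Q\cup S$, where $Q$ is a square containing $z$ and $S$ is a compact set not containing $z$. On $Q$ the two metrics agree and $f$ is a translation. Let $r$ be smaller than half the side of $Q$ and smaller than the Euclidean distances $\dist(z,S)$ and $\dist(f(z),f(S))$. Then
\[
L_f(z,r)=l_f(z,r)=r,\qquad \pi r^2/4\le\mu\bigl(Y\cap B(f(z),r)\bigr)\le\pi r^2.
\]
This proves the first sentence.

If $\int_\gamma g\,ds\ge1$ for all $\gamma\in\Gamma$, then $1\lesssim\|g\|_{L^q(\X)}$ by Proposition~\ref{prop:int}. So $\Gamma$ has positive $q$-modulus.

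For $\gamma\in\Gamma$ we have $f(\gamma(y))=\gamma(y)+(\phi(y),0)$. Since $\gamma$ is Lipschitz and $\phi$ is not absolutely continuous, $f\circ\gamma$ is not absolutely continuous. Arc length along $\gamma$ is an increasing Lipschitz function of $y$, so $f$ is not absolutely continuous on $\gamma$.

Finally, if $f$ had an upper gradient $g\in L^q(\X)$, Proposition~\ref{prop:int} would give some $\gamma\in\Gamma$ with $\int_\gamma g\,ds<\infty$. Then $f$ would be absolutely continuous on $\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an integer $\nu\ge2$, put $\alpha=(2-p)\nu/(\nu+1)\in(0,1)$ and $\lambda=2^{-1/\alpha}$. Then
\[
\beta=\frac{2-p}{\nu+1},\qquad \alpha+\beta=2-p,\qquad p_0=\frac{p}{1-\beta}.
\]
Fix $\nu$ so large that $p_0<p+\eps$. Take $X=\X(\lambda,\nu)$, with $E$, $f$ and $Y$ as above. Property (1) is Proposition~\ref{prop:metric}, property (5) follows from Theorem~\ref{thm:PI}, and properties (2), (4) and (6) follow from Proposition~\ref{prop:map}.

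For (3) we use the theorem of Moran and Hutchinson (\cite{Hut81}; see also \cite[Theorem 4.14]{Mat95}). It says that if a nonempty compact subset of $\R^2$ is the disjoint union of $N\ge2$ similar copies of itself of ratio $\Lambda$, and $N\Lambda^a=1$, then its $\mathcal H^a$-measure is positive and finite. The set $E$ is the disjoint union of the $2^{\nu+1}$ copies $E\cap(I\times K)$ with $I\in\mathcal I_1$ and $K\in\mathcal K_1$, and $2^{\nu+1}\Lambda^{\alpha+\beta}=1$. Hence $0<\mathcal H^{2-p}(E)<\infty$ in the Euclidean metric, and by Proposition~\ref{prop:metric} also in the metric $d$.
\end{proof}

\end{document}
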